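\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\HT}{\mathsf{H}}
\newcommand{\HS}{\mathsf{H}^{\natural}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\PSp}{\mathrm{PSp}}
\newcommand{\Pt}{\mathrm{Pt}}
\newcommand{\Red}{\mathrm{Red}}
\newcommand{\Mor}{\mathrm{Mor}}
\newcommand{\Map}{\mathrm{Map}}
\newcommand{\Sect}{\mathrm{Sect}}
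\newcommand{\ev}{\mathrm{ev}}
\newcommand{\El}{\mathrm{El}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\refl}{\mathsf{refl}}
\newcommand{\Spec}{\mathsf{Spec}}
\newcommand{\Modal}{\mathsf{Modal}}
\newcommand{\Redu}{\mathsf{Redu}}

\title{Synthetic Spectra are Conservative\\ over Homotopy Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Riley, Finster and Licata proposed doing stable homotopy theory in a type theory whose types are parametrised spectra. Their theory adds to homotopy type theory a modality $\natural$ that singles out the spaces, a sphere spectrum, and two axioms. We determine what this theory proves. It is conservative over homotopy type theory: every synthetic proof or construction about spaces and $\Omega$-spectra is equal to one that can be carried out without the modality or the axioms. It is also complete: every closed synthetic type is equivalent to the total type of a family of $\Omega$-spectra definable in homotopy type theory. Both facts come from an equivalence between the syntactic $\infty$-category of the synthetic theory and the $\infty$-category of parametrised spectra internal to that of homotopy type theory. To prove it, we show that the parametrised spectra in an elementary $\infty$-topos again form an elementary $\infty$-topos, that the two axioms characterise the toposes of this form, and that each of them carries a strict model. As an application, the synthetic theory, with all of its axioms, satisfies homotopy canonicity.
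\end{abstract}

\tableofcontents

\section*{Introduction}

In homotopy type theory (HoTT), a spectrum can be defined as a sequence of pointed types, each identified with the loop space of the next. Arguments about these \emph{analytic} spectra have to maintain the identifications and their coherences by hand. Riley, Finster and Licata~\cite{RFL} offer a \emph{synthetic} alternative. They read types as parametrised spectra, so that functions, identity types and pushouts supply maps, loop spectra and cofibres. A modality $\natural$ returns the underlying space of a type. The spaces are the \emph{modal} types, and the spectra are the \emph{reduced} types, whose underlying space is contractible. Their Axiom S makes the reduced types stable, and their Axiom N identifies them with the analytic spectra built from modal types.

Three questions determine what such a language can be used for. The first is whether it has its intended model, which is left open in~\cite[\S9]{RFL}. The second is whether a synthetic proof of a statement about spaces yields a proof in HoTT. Axiom N does not settle this, since it compares two kinds of spectra inside the extended theory. The third is whether the two axioms suffice, or whether parametrised spectra have further structure that they fail to describe.

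We answer all three. Write $\HT$ for HoTT, $\HS$ for the synthetic theory, and $\HT_\infty$ and $\HS_\infty$ for their syntactic $\infty$-categories. For an elementary $\infty$-topos $\cC$, let $T\cC$ be the $\infty$-category of objects of $\cC$ equipped with a family of analytic spectra. Our main result, Theorem~\ref{thm:main}, is an equivalence
\[
\HS_\infty\;\simeq\;T(\HT_\infty).
\]
It follows that the modal types of the synthetic theory, and their terms, are exactly those of HoTT, up to equivalence and homotopy. For example, a synthetic calculation of a homotopy or cohomology group of a space is automatically a theorem of HoTT. It also follows that every synthetic statement is equivalent to an analytic one.

There are two obstacles. First, the natural numbers object of $\HT_\infty$ is not a countable coproduct of points, and analytic spectra are indexed by this object. The usual proof that parametrised spectra form an $\infty$-topos, which exhibits them as a left exact localisation of a diagram category, is therefore unavailable. In Section~\ref{sec:tangent} we instead construct dependent products and universes in $T\cC$ by explicit formulas that use stability. In Section~\ref{sec:axioms} we show that Axioms S and N characterise the result.

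Second, these formulas do not give a syntactic translation. Even the much simpler interpretation in pointed families in~\cite[\S8]{RFL} satisfies the judgemental equations only up to paths. In Section~\ref{sec:strict} we construct a strict model, including the modality and the computation rules for inductive types, from any suitable $\infty$-category. In Section~\ref{sec:rigid} we show that interpreting the syntax in this model loses nothing: every structure-preserving functor out of the syntactic $\infty$-category is equivalent to the interpretation. Section~\ref{sec:proof} combines these results.

\paragraph{Related work.}
The tangent $\infty$-category is due to Lurie~\cite[\S7.3.1]{HA}. That it is an $\infty$-topos, in the Grothendieck setting, goes back to Biedermann and Joyal~\cite[\S35]{Joyal}; see also~\cite{Hoyois}. Our universe in $T\cC$ is a stable counterpart of the universe of pointed families in~\cite[\S8]{RFL}, which is credited there to Buchholtz. Riley's thesis~\cite{Riley} extends the synthetic theory with linear type formers, which we do not treat.

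The internal language conjecture relates HoTT to elementary $\infty$-toposes. Following work of Apol and Petrowitsch~\cite{AP} and of Nguyen and Uemura~\cite{NU}, proofs of it have recently been given by Maruyama~\cite{Maruyama} and Petrowitsch~\cite{Pet}. Their theorems concern $\Sigma$, $\Pi$, identity types and universes. We also need natural numbers, pushouts and a strict bireflection, so we prove the statements we use directly. We share with these papers, and with Cherradi~\cite{Cherradi}, the method of strictifying by the Yoneda embedding into one of Shulman's model toposes~\cite{Shulman}. Section~\ref{sec:rigid} is a gluing argument in the tradition of~\cite{ShulmanInv,KL,KHS}; Maruyama also glues over a category in which strict structure is prescribed on a sieve. Homotopy canonicity for HoTT itself is due to Kapulkin and Sattler, with another proof by Bocquet~\cite{Bocquet}. We know of no earlier conservativity or completeness theorem for synthetic spectra.

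\part{Theory}

\section{The Two Type Theories}\label{sec:theories}

Our metatheory is ZFC with arbitrarily large inaccessible cardinals. We write $\omega$ for its natural numbers.

Let $\HT$ be intensional type theory with $1$, $\Sigma$ and $\Pi$ (with their $\eta$-rules), identity types, $0$, $\NN$ and pushouts. The computation rules are judgemental, except the one for the path constructor of a pushout. Universes are arranged as in Agda. Every type has a level $i\in\omega$, the terms of the type $\U_i$ of level $i+1$ are the types of level $i$, and a type former $\mathsf{Lift}$ raises the level of a type without changing its terms. Eliminators accept motives of every level. Function extensionality and univalence are axioms, stated as propositions. The higher inductive types used in~\cite{RFL} can all be constructed from pushouts. We write
\[
\Spec_i :\equiv \textstyle\sum_{E:\NN\to(\U_i)_\star}\prod_{n:\NN}\,(E_n\simeq_\star\Omega E_{n+1})
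\]
for the type of analytic spectra.

A model of $\HT$ is a category with families (CwF) carrying this structure. By~\cite[\S7]{RFL}, the rules for $\natural$ correspond to a weak CwF endomorphism $N$, here required to preserve levels, with natural transformations $\eta:\id\to N$ and $\varepsilon:N\to\id$ such that $\eta\varepsilon=\id$. The type $\natural\underline A$ is $(NA)[\eta]$. Dull types and terms over $\Gamma$ are those over $N\Gamma$. A type $A$ is \emph{modal} if $A\to\natural\underline A$ is an equivalence, and \emph{reduced} if $\natural\underline A$ is contractible. These conditions define subuniverses $\Modal_i$ and $\Redu_i$ of $\U_i$.

The theory $\HS$ consists of $\HT$, the modality, a closed reduced type $\sphere$ of level $0$, and the following two axioms at each level.
\begin{description}
\item[Axiom S.] For dull reduced $E$ and $F$, the map $E\vee F\to E\times F$ is an equivalence.
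\end{description}
By~\cite[\S4]{RFL}, this makes the unit and counit of $\Sigma\dashv\Omega$ invertible on dull reduced types. Putting $\Omega^\infty E:\equiv\natural(\sphere\to E)$, the sequence $RE:\equiv(\Omega^\infty\Sigma^nE)_{n:\NN}$ is then an analytic spectrum of modal types.
\begin{description}
\item[Axiom N.] The map $R$, from $\natural\Redu_i$ to the type of analytic spectra of modal types of level $i$, is an equivalence.
\end{description}
Remark~\ref{rem:N} compares this with the original formulation. As usual, we identify each theory with its initial model.

\begin{definition}[Modal translation]
By~\cite[\S2]{RFL}, modal types are closed under $1$, $\Sigma$, $\Pi$, identity types and dull pushouts, and $\Modal_i$ is modal. The type of spans of modal types is therefore modal, so every such span equals a dull one and has a modal pushout. The types $0$ and $\NN$ are modal by induction. Hence the types of $\HS$ equipped with a proof of modality form a model of $\HT$, with universes $\Modal_i$. We write $(-)^m$ for the interpretation of $\HT$ in it.
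\end{definition}

Thus $A^m$ is $A$ with its universes replaced by universes of spaces. This replacement is necessary, because the ordinary universes of $\HS$ contain spectra. Write $\HT_\infty$ and $\HS_\infty$ for the $\infty$-categorical localisations of the two categories of contexts at their homotopy equivalences.

\begin{theorem}\label{thm:main}
The modal translation is an equivalence from $\HT_\infty$ to the modal objects of $\HS_\infty$, and it extends to an equivalence $T(\HT_\infty)\simeq\HS_\infty$. Moreover:
\begin{enumerate}
\item \emph{(Conservativity.)} Let $\Gamma\vdash A$ be a type of $\HT$. For every term $\Gamma^m\vdash t:A^m$ of $\HS$ there is a term $\Gamma\vdash a:A$ of $\HT$ such that $\HS$ proves $a^m=t$.
\item \emph{(Completeness.)} For every closed type $B$ of $\HS$ of level $i$, there are closed terms $X:\U_i$ and $E:X\to\Spec_i$ of $\HT$ such that $\HS$ proves
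\[ B\simeq\textstyle\sum_{x:X^m}R^{-1}(E^m x). \]
The type $B$ is inhabited in $\HS$ if and only if $X$ is inhabited in $\HT$.
\item \emph{(Homotopy canonicity.)} Every closed term of type $\NN$ in $\HS$ is provably equal to a numeral.
\end{enumerate}
\end{theorem}

Since $\Gamma$ is arbitrary, conservativity persists when further axioms, such as choice, are added to $\HT$ and their translations are added to $\HS$.

\section{Elementary $\infty$-Toposes}\label{sec:topos}

The following is the notion of~\cite[Definition 3.1]{Pet}, with finite colimits and natural numbers added.

\begin{definition}
A \emph{topos} is a small, finitely complete and cocomplete, locally cartesian closed $\infty$-category with an initial algebra $(\NN,0,s)$ and a sequence of univalent maps $\El_i:\tilde\U_i\to\U_i$. Pullbacks of $\El_i$ are called \emph{$i$-small}, and we require that:
\begin{enumerate}
\item the $i$-small maps include the equivalences and are closed under composition, diagonals, dependent products, and pushouts in slices;
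\item $i$-small maps are $(i+1)$-small, and every map is $i$-small for some $i$;
\item $0\to1$ and $\NN\to1$ are $0$-small, and $\U_i\to1$ is $(i+1)$-small.
\end{enumerate}
A functor is \emph{logical} if it preserves finite limits, dependent products, $\NN$ and each $\El_i$, up to equivalence.
\end{definition}

Univalence means that $\U_i$ represents the functor sending $X$ to the core (the maximal subgroupoid) of the $i$-small objects over $X$.

\begin{definition}
A \emph{bireflective topos} is a topos $\cD$ with a reflective subcategory $\cC$ of \emph{modal} objects, such that each unit $A\to\natural A$ induces an equivalence $\Map(X,A)\simeq\Map(X,\natural A)$ for all $X\in\cC$, and such that $\natural$ preserves $i$-small maps.
\end{definition}

So $\natural$ is both left and right adjoint to the inclusion of $\cC$, and it preserves finite limits and colimits.

We say that a model \emph{presents} a topos if it has a functor from its telescopes to the topos with the following properties. Types of level $i$, up to equivalence, correspond to $i$-small maps. Terms, up to identity, correspond to sections up to homotopy. The type formers, and $\natural$ if present, become the corresponding universal constructions.

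\begin{proposition}\label{prop:syntax}
$\HT$ presents the topos $\HT_\infty$, and $\HS$ presents the bireflective topos $\HS_\infty$.
\end{proposition}
\begin{proof}
The localisation of a model is finitely complete and locally cartesian closed, and its slices are the localisations of the categories of types~\cite{Kap},~\cite[Corollary 7.6.13]{Cis}. Its universes become univalent maps with the stated closure properties, and its pushouts and empty type become colimits~\cite[Theorems 6.4 and 6.5]{AP},~\cite[\S3]{Pet}. The type $\NN$ is an initial algebra by~\cite[Theorem 5.4.5]{Book}.

These results apply to $\HS$, because $N$ is a weak morphism and so every context is isomorphic to a telescope. Each $Nf$ is a retract of $f$, so $N$ descends to the localisation. The maps $N\eta=\eta N$ and $N\varepsilon=\varepsilon N$ are invertible~\cite[\S7]{RFL}, so $\eta$ is a reflection and $\varepsilon$ a coreflection onto the same subcategory~\cite[Proposition 5.2.7.4]{HTT}. The equation $\eta\varepsilon=\id$ gives the condition on units.
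\end{proof}

The next theorem is proved in Section~\ref{sec:strict}, independently of Sections~\ref{sec:tangent} and~\ref{sec:axioms}. It lets us use theorems of HoTT in any topos.

\begin{theorem}\label{thm:strict}
Every topos is presented by a model of $\HT$. Every bireflective topos is presented by a model of $\HT$ with the modality $\natural$.
\end{theorem}

In particular, the modal objects of a bireflective topos form a topos with universes $\Modal_i$, by the closure properties recalled in Section~\ref{sec:theories}.

\section{Parametrised Spectra}\label{sec:tangent}

Fix a topos $\cC$. An \emph{indexed category} is a functor $\cC^{op}\to\mathrm{Cat}_\infty$. We often omit reindexing from the notation.

\subsection{Spectra}

Let $\cA$ be an indexed category whose values are pointed and have finite limits, preserved by reindexing. Put $\Lambda=\Omega s^*$, an endofunctor of $\cA(X\times\NN)$. Let $\Sp(\cA)(X)$ be the $\infty$-category of objects $E\in\cA(X\times\NN)$ equipped with an equivalence $\sigma:E\to\Lambda E$. Restriction along $0$ gives an indexed functor $\ev_0:\Sp(\cA)\to\cA$.

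Let $\Pt(X)$ be the pointed objects of $\cC_{/X}$. The \emph{spectra} over $X$ are the objects of $\Sp(X):=\Sp(\Pt)(X)$. Allowing $\sigma$ to be any map gives the \emph{prespectra} $\PSp(X)$. A prespectrum is $i$-small if $E\to X\times\NN$ is.

The space of maps from $E$ to $F$ is the equaliser of two maps $\Map(E,F)\rightrightarrows\Map(E,\Lambda F)$ between spaces of pointed maps. It is therefore represented, in all contexts over $X$, by an object $\Mor(E,F)$ of $\cC_{/X}$, which is $i$-small if $E$ and $F$ are. The core of the $i$-small spectra is represented by the $(i+1)$-small object $\Spec_i$, and similarly for prespectra. Reindexing along $f$ has a levelwise right adjoint $f_*$. This commutes with reindexing, and preserves $i$-smallness when $f$ is $i$-small.

\begin{lemma}
$\Sp(X)$ is stable, and so is its subcategory of $i$-small spectra.
\end{lemma}
\begin{proof}
Both are pointed and have levelwise finite limits, so it suffices to show that the loop functor is an equivalence~\cite[Corollary 1.4.2.27]{HA}. Let $\Omega'(E,\sigma)=(\Omega E,\Omega\sigma)$, where $\Omega\Lambda E$ is identified with $\Lambda\Omega E$ by the identity of $\Omega\Omega$. This functor commutes with the shift $(E,\sigma)\mapsto(s^*E,s^*\sigma)$. Their composite is $(\Lambda E,\Lambda\sigma)$, which is naturally equivalent to $(E,\sigma)$ through $\sigma$. So $\Omega'$ is an equivalence.

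In the true loop functor, $\Omega\sigma$ is followed by the exchange of the two loop coordinates. The exchange is homotopic to $\Omega\nu$, where $\nu$ reverses loops, because both are induced by self-maps of $S^2$ of degree $-1$. So the loop functor is the composite of the equivalence $(E,\sigma)\mapsto(E,\nu\sigma)$ with $\Omega'$.
\end{proof}

The next lemma is assumed in~\cite{RFL} as Assertion 1. Its proof is the usual iteration of a well-pointed endofunctor, carried out over the internal $\NN$.

\begin{lemma}[Spectrification]
The inclusion $\Sp(X)\subset\PSp(X)$ has a left adjoint, given by $E\mapsto\operatorname{colim}_{k:\NN}\Lambda^kE$. It commutes with reindexing and preserves $i$-smallness.
\end{lemma}
\begin{proof}
Write $\Lambda$ also for the endofunctor $(E,\sigma)\mapsto(\Lambda E,\Lambda\sigma)$ of prespectra. The structure map is a morphism of prespectra $\sigma_E:E\to\Lambda E$, whose commuting homotopy is the identity of $\Lambda\sigma\circ\sigma$.

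We first show that $\sigma_E^*:\Mor(\Lambda E,F)\to\Mor(E,F)$ is an equivalence when $F$ is a spectrum. Let $W$ be the type of quadruples consisting of maps of pointed families $f:E\to F$ and $g:\Lambda E\to F$, and paths
\[ h:\sigma_Fg=\Lambda f,\qquad p:f=g\sigma_E. \]
Contracting the pair $(f,p)$ identifies $W$ with $\Mor(\Lambda E,F)$. Under this identification, $\sigma_E^*$ sends a quadruple to $f$ together with the path $(\sigma_Fp)\cdot(h\sigma_E)$ from $\sigma_Ff$ to $\Lambda f\circ\sigma_E$. Fix $f$. Since $\sigma_F$ is invertible, the pair $(g,h)$ ranges over a contractible type, and $p\mapsto(\sigma_Fp)\cdot(h\sigma_E)$ is an equivalence. This proves the claim.

By Yoneda, $\Lambda$ is an endomap of the object of $i$-small prespectra. Recursion therefore defines the internal sequence $\Lambda^kE$, with transition maps $u_k=\sigma_{\Lambda^kE}$. The forgetful functor from prespectra to pointed families creates colimits, so we can form its colimit $E'$ levelwise. It is $i$-small and stable under reindexing. For a spectrum $F$, the object $\Mor(E',F)$ is the limit of an internal tower of equivalences, and so is equivalent to $\Mor(E,F)$.

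It remains to see that $E'$ is a spectrum. Its structure map is the composite
\[ \operatorname{colim}_k\Lambda^kE\longrightarrow\operatorname{colim}_k\Lambda\Lambda^kE\longrightarrow\Lambda\operatorname{colim}_k\Lambda^kE. \]
The second map is invertible because loop spaces commute with sequential colimits in HoTT~\cite[Corollary 7.4]{SvDR}. The first is induced by the maps $u_k$, with identity naturality homotopies by our choice above. It is thus the canonical map from the colimit of a sequence to the colimit of its shift, which is invertible.
\end{proof}

\begin{corollary}\label{cor:shriek}
Reindexing of spectra along $f$ has a left adjoint $f_!$, which preserves $i$-smallness if $f$ is $i$-small. There is a $0$-small spectrum $\sphere$ with $\Mor(\sphere,E)\simeq\ev_0E$ naturally in every context.
\end{corollary}
\begin{proof}
The left adjoint on pointed families lifts to prespectra using the mate $f_!\Lambda\to\Lambda f_!$, and we then spectrify. For $\sphere$, spectrify the suspension prespectrum of $S^0$, which corepresents $\ev_0$ by induction on $\NN$~\cite[\S5]{RFL}.
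\end{proof}

\subsection{The Tangent Topos}

Let $T\cC\to\cC$ be the cartesian fibration classified by $\Sp$. Its objects are pairs $(X,E)$ with $E\in\Sp(X)$, and a map $(Y,F)\to(X,E)$ consists of $p:Y\to X$ and $F\to p^*E$. We identify $X\in\cC$ with $(X,0)$.

By stability, an object over $(X,E)$ can equivalently be described by a triple
\begin{equation}\label{eq:triple}
p:Y\to X,\qquad M\in\Sp(Y),\qquad \mu:p^*E\to M,
\end{equation}
where $M$ is the cofibre of $F\to p^*E$. A map over $(X,E)$ from $(W,H)$ to this object is a map $g:W\to Y$ over $X$, together with a nullhomotopy of $H\to E\to g^*M$. Pulling back the object reindexes $Y$ and $M$ and precomposes $\mu$. We call the object \emph{$i$-small} if $p$ and $M$ are.

\begin{theorem}\label{thm:tangent}
$T\cC$ is a bireflective topos whose topos of modal objects is $\cC$. A logical functor $\Phi:\cC\to\cC'$ induces a logical functor $T\Phi$ that preserves modal objects, units and $\sphere$.
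\end{theorem}
\begin{proof}
\emph{Limits and colimits.} A finite limit is computed by taking the limit of the bases, reindexing the spectra to it, and taking their limit. By Corollary~\ref{cor:shriek} the fibration is also cocartesian, so finite colimits are computed dually using the functors $f_!$~\cite[\S4.3.1]{HTT}. The inclusion of $\cC$ is both left and right adjoint to the projection, which gives the bireflection. Maps out of an object of $\cC$ are maps into the base, so $(\NN,0)$ is an initial algebra.

\emph{Dependent products.} Let $(Y,F)\to(X,E)$ be a map, and let $(Z\to Y,\,M,\,\mu:F\to M)$ be an object over $(Y,F)$. Let $V\to X$ be the object of pairs consisting of
\begin{itemize}
\item a section $t$ of $Z$ over the fibre of $Y\to X$, and
\item an extension $\mu':E\to t^*M$ of $\mu:F\to t^*M$ along $F\to E$, over that fibre.
\end{itemize}
It exists because $\cC$ has dependent products and the objects $\Mor$. Let $q:V\times_XY\to V$ be the projection. We claim that the dependent product is the triple consisting of $V$, the spectrum $q_*t^*M$, and the transpose $E\to q_*t^*M$ of $\mu'$.

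Take any $(W,H)$ over $(X,E)$. Its pullback to $(Y,F)$ is $(W\times_XY,\,H\times_EF)$. A map from this to the given object consists of a section $t:W\times_XY\to Z$ and a nullhomotopy of $H\times_EF\to F\to t^*M$. By stability, $E$ is the pushout of $H\leftarrow H\times_EF\to F$. The nullhomotopy therefore amounts to an extension $\mu':E\to t^*M$ of $\mu$, together with a nullhomotopy of $H\to E\to t^*M$. Now $(t,\mu')$ is a map $W\to V$, and the remaining nullhomotopy transposes to one of $H\to E\to q_*t^*M$. These identifications are natural in $(W,H)$, which proves the claim.

\emph{Universes.} Let $V_i=\sum_{Y:\U_i}(Y\to\Spec_i)$. It carries a generic $i$-small map $q:Y\to V_i$ and a generic $i$-small spectrum $M$ over $Y$. Put
\[ \U_i^{T\cC}=(V_i,\,q_*M). \]
A map from $(X,E)$ to this object classifies an $i$-small $p:Y\to X$ and an $i$-small $M\in\Sp(Y)$, and provides a map $E\to p_*M$. By transposition this is exactly an $i$-small triple~\eqref{eq:triple}. So $\U_i^{T\cC}$ represents the core of the $i$-small objects, and its universal family is univalent. It is $(i+1)$-small.

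\emph{Closure properties.} The cofibre belonging to a composite is an extension of the two cofibres. The cofibre belonging to a diagonal is $\Omega M$. For dependent products, an extension $\mu'$ is a nullhomotopy of $\mu$ on the fibre of $F\to E$. So $V\to X$ and $q_*t^*M$ are $i$-small when both inputs are.

Smallness over $(X,E)$ can be tested after pulling back to $(X,0)$, and pullback preserves pushouts by local cartesian closure. A pushout of $i$-small objects over $(X,0)$ has an $i$-small base. Its spectrum is a pushout of spectra $f_!F$ with $f$ and $F$ both $i$-small, so it is $i$-small too. The other conditions are immediate. Modal families are those with $M=0$, so $\Modal_i=(\U_i,0)$.

\emph{Functoriality.} A logical functor preserves $\Mor$, $f_*$, $\Spec_i$ and the generic spectra, and hence all of the formulas for finite limits, dependent products and universes. It preserves $\sphere$ because the equivalence $\Mor(\sphere,E)\simeq\ev_0E$ can be tested on the generic spectra.
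\end{proof}

\section{The Meaning of the Axioms}\label{sec:axioms}

We begin with two facts about stable $\infty$-categories.

\begin{lemma}\label{lem:core}
An exact functor $\Phi$ between stable $\infty$-categories that induces an equivalence on cores is an equivalence.
\end{lemma}
\begin{proof}
The set $\pi_0\Map(A,B)$ is a retract of $\pi_0\mathrm{Aut}(A\oplus B)$, by $f\mapsto\left(\begin{smallmatrix}1&0\\f&1\end{smallmatrix}\right)$ and extraction of the lower left entry. Both maps commute with $\Phi$, so $\Phi$ is bijective on $\pi_0\Map(A,B)$. Replacing $B$ by $\Omega^nB$ gives full faithfulness, and essential surjectivity is assumed.
\end{proof}

\begin{lemma}\label{lem:ev}
Let $\cA$ be an indexed category with stable values and exact reindexing, whose core is representable. Then $\ev_0:\Sp(\cA)\to\cA$ is an equivalence.
\end{lemma}
\begin{proof}
Let $A$ represent the core. The core of $\Sp(\cA)$ is represented by $\sum_{a:\NN\to A}\prod_n(a_n=\Omega a_{n+1})$. As $\Omega:A\to A$ is invertible, the fibre of $\ev_0$ over $x$ is the type of sequences with $a_0=x$ and $a_{n+1}=\Sigma a_n$. This is contractible by initiality of $\NN$. Each $\Sp(\cA)(X)$ is an equaliser of exact functors, hence stable, and Lemma~\ref{lem:core} applies.
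\end{proof}

Now let $\cD$ be a bireflective topos with modal objects $\cC$. For $X\in\cC$, let $\Red(X)\subset\cD_{/X}$ consist of the maps inverted by $\natural$. This subcategory is closed under finite limits and pushouts, and $X$ is its zero object. In a model presenting $\cD$, its objects are the dull reduced types. The core of its $i$-small part is represented on $\cC$ by $\natural\Redu_i$.

Fix a $0$-small $\sphere\in\Red(1)$. The indexed functor $\Omega^\infty:\Red\to\Pt$, given by $E\mapsto\natural(E^{\sphere})$, preserves finite limits, and $\Omega^\infty E$ represents $\Map(\sphere,E)$. If every $\Red(X)$ is stable, then Lemma~\ref{lem:ev}, applied at each level, lets us define
\[
R:\ \Red\xrightarrow{\ \ev_0^{-1}\ }\Sp(\Red)\xrightarrow{\ \Sp(\Omega^\infty)\ }\Sp(\Pt)=\Sp .
\]
The inverse of $\ev_0$ sends $E$ to the sequence $(\Sigma^nE)_n$ with the unit maps. On cores, $R$ is therefore the map of Section~\ref{sec:theories}.

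\begin{definition}
The pair $(\cD,\sphere)$ is \emph{spectral} if each $\Red(X)$ is stable and $R$ is an equivalence on the cores of the $i$-small objects for each $i$. A functor between spectral toposes is \emph{$\natural$-logical} if it is logical and preserves modal objects, units and $\sphere$.
\end{definition}

A model presenting $\cD$ satisfies Axioms S and N if and only if $\cD$ is spectral. Indeed, stability implies Axiom S, the converse is~\cite[\S4]{RFL}, and the second condition is Axiom N. In particular $\HS_\infty$ is spectral.

\begin{remark}\label{rem:N}
In~\cite{RFL}, Axiom N asks that the unit and counit of an adjunction $L\dashv R$ be invertible. By univalence, that implies our version. Conversely, our version makes $R$ an equivalence of indexed categories by Lemma~\ref{lem:core}, so the unit and counit are invertible.
\end{remark}

\begin{proposition}\label{prop:spectral}
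For every topos $\cC$, the pair $(T\cC,\sphere)$ is spectral.
\end{proposition}
\begin{proof}
Here $\Red=\Sp$ is stable, and $\Omega^\infty\simeq\ev_0$ by Corollary~\ref{cor:shriek}. So we must show that $\Sp(\ev_0):\Sp(\Sp(\Pt))\to\Sp(\Pt)$ is an equivalence on $i$-small objects.

The $\infty$-category $\Sp(\Sp(\Pt))(X)$ is an iterated equaliser. It consists of pointed families $E$ over $X\times\NN\times\NN$ with equivalences $E\simeq\Lambda_1E$ and $E\simeq\Lambda_2E$ in the two directions, and a homotopy making them commute with respect to the canonical equivalence $\Lambda_1\Lambda_2\simeq\Lambda_2\Lambda_1$. This description is symmetric in the two copies of $\NN$. Exchanging them is an autoequivalence that interchanges $\Sp(\ev_0)$ and $\ev_0$, and the latter is an equivalence by Lemma~\ref{lem:ev}.
\end{proof}

\begin{proposition}[Categoricity]\label{prop:categoricity}
If $\cD$ is spectral with modal objects $\cC$, there is a $\natural$-logical equivalence $\cD\simeq T\cC$ that is the identity on $\cC$.
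\end{proposition}
\begin{proof}
As $\natural$ preserves pullbacks, the pullback of a unit along a map of $\cC$ is a unit. So $\natural:\cD\to\cC$ is the cartesian fibration classified by $\Red$. By Lemma~\ref{lem:core}, $R:\Red\to\Sp$ is an equivalence, which gives $\cD\simeq T\cC$. The spectrum $R\sphere$ corepresents $\ev_0$, because $\sphere$ corepresents $\Omega^\infty$.

It remains to compare the $i$-small maps. Let $f:B\to A$ be a map, put $X=\natural A$, and let $f_0:B_0\to X$ be the pullback of $f$ along the counit. In $\cD$, the map $f$ is $i$-small if and only if $f_0$ is. To see this, classify $f$ by a map $A\to\U_j$ with $j\geq i$, and note that $\U_i\to\U_j$ is a monomorphism by univalence. By stability, $A$ is a suspension in $\Red(X)$, and so is a pushout of two copies of the counit $X\to A$. A map out of $A$ therefore factors through a monomorphism as soon as its restriction to $X$ does.

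By closure under composition and diagonals, $f_0$ is $i$-small if and only if both $\natural B_0\to X$ and $B_0\to\natural B_0$ are. The latter is an object of $\Red(\natural B_0)$, and it is $i$-small if and only if its image under $R$ is. This is the condition for $f$ to be $i$-small in $T\cC$.
\end{proof}

\part{Metatheory}

\section{Strict Models}\label{sec:strict}

\subsection{Simplicial Presheaves}

Let $K$ be a small simplicial category, and let $\cG$ be its category of simplicial presheaves with the injective model structure. The cofibrations are the monomorphisms, and the weak equivalences are objectwise. We use the following results of Shulman~\cite[\S\S5, 6 and 8]{Shulman}.
\begin{itemize}
\item $\cG$ is right proper. Dependent products of fibrations along fibrations are fibrations, and they compute dependent products in the presheaf $\infty$-category $\cG_\infty$.
\item For every sufficiently large inaccessible $\kappa$ there is a univalent $\kappa$-small fibration over a fibrant object $U^\kappa$, which has \emph{realignment}: if $B\to\Gamma$ is a $\kappa$-small fibration, any pullback square classifying it over a subobject of $\Gamma$ extends to one classifying it over $\Gamma$.
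\end{itemize}
Here a map is $\kappa$-small if its fibres have cardinality less than $\kappa$. Univalence implies that $\Map(\Gamma,U^\kappa)$ is a union of components of the core of $(\cG_\infty)_{/\Gamma}$~\cite{GK}. For $X\to\Gamma$ and a fibration $B\to\Gamma$, we write $\Sect(X,B)$ for the Kan complex of lifts.

A \emph{central idempotent} of $K$ is a simplicially natural idempotent $e$ of its identity functor. It acts on every presheaf $X$, and we let $NX$ be its image. This gives $\eta$ and $\varepsilon$ with $\eta\varepsilon=\id$. The functor $N$ preserves limits. Since $Nf$ is a retract of $f$, it also preserves fibrations, weak equivalences and smallness.

A \emph{simplicial model} is a model whose contexts are the objects of $\cG$, and whose types of level $i$ over $\Gamma$ are the maps $\Gamma\to U_i$, for given fibrations $\El_i:\tilde U_i\to U_i$. In such a model, an operation stable under substitution is determined by its value in a generic context, which is a telescope of types. To provide $1$, $\Sigma$, $\Pi$, $\mathsf{Lift}$ and the universes, it suffices to classify the corresponding generic fibrations. To extend $N$ to a weak morphism, it suffices to classify $N\El_i$ by a map $\nu_i:NU_i\to U_i$, and to send a type $A$ to $\nu_i\circ NA$.

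\subsection{Computation Rules}

The inductive types of our models will at first satisfy their computation rules only up to paths. Here we make the rules strict. For use in Section~\ref{sec:rigid}, we do so without changing anything over a given subterminal object $\phi\subset1$.

Write $X_\phi=X\times\phi$. A map is \emph{$\phi$-acyclic} if it has the right lifting property against the monomorphisms that are invertible over $\phi$.

A \emph{weak natural numbers type} is a closed type $\NN$ of level $0$ with constructors $0$ and $s$, and for each level a term assigning to every motive $P$ and methods $z,f$ an element of
\[ \textstyle\sum_{e:\prod_nP(n)}(z=e(0))\times\prod_n\big(f(n,e(n))=e(sn)\big). \]
A \emph{weak pushout} of the generic span $A\leftarrow C\to B$ is a type $Q$ with point constructors $c:A\sqcup B\to Q$ and a path constructor, and for each level a term assigning to every motive and methods a triple $(e,h,\beta)$. Here $e$ is a section of the motive, $h$ is a pointwise path from the point methods $d$ to $e\circ c$, and $\beta$ is the computation rule for the path constructor. We define the type of $\beta$ by path induction on $h$, so that it is the usual rule when $h$ is reflexivity. These types are \emph{strict}, that is, satisfy the rules of $\HT$, if the two displayed paths, respectively $h$, are reflexivity.

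\begin{proposition}\label{prop:rectify}
Consider a simplicial model of $1$, $\Sigma$, $\Pi$, $\mathsf{Lift}$, identity types and universes. Let $\kappa_0<\kappa_1<\cdots$ be inaccessibles larger than $K$, with $\El_i$ being $\kappa_i$-small. Assume:
\begin{enumerate}
\item[(A)] If $B\to\Gamma$ is a type of level $i$, and $B'\to B$ is a $\kappa_i$-small acyclic fibration that is invertible over a subobject $\Gamma_0\supset\Gamma_\phi$ of $\Gamma$, then $B'$ is classified by a type of level $i$ that agrees with $B$ over $\Gamma_0$.
\item[(B)] Every contractible type is $\phi$-acyclic.
\end{enumerate}
If the model has weak natural numbers and weak pushouts that are strict over $\phi$, then it has strict ones that agree with them over $\phi$.
\end{proposition}
\begin{proof}
Let $\psi=(\Delta^1\times\phi)\cup\{1\}\subset\Delta^1$. This inclusion is an acyclic cofibration. In each case we first deform the type along $\Delta^1$ to make its constructors cofibrant, and then correct the eliminator.

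\emph{Pushouts.} Let $\Gamma$ be the generic context of spans. Let $Q'$ be obtained from $(A\sqcup B)\times\Delta^1$ by gluing on $Q\times\psi$ along $(A\sqcup B)\times\psi$. The map $Q'\to Q\times\Delta^1$ is invertible over $\psi$. Let $\tilde Q\to Q\times\Delta^1$ be the object of partial elements of its fibres whose domain of definition contains $\psi$. Then $Q'\to\tilde Q$ is a monomorphism, and $\tilde Q\to Q\times\Delta^1$ is $\kappa_i$-small and invertible over $\psi$. It is an acyclic fibration, because a partial element of this object can be made total by joining its domain with $\psi$.

By (A), $\tilde Q$ is a type over $\Gamma\times\Delta^1$ that agrees with $Q$ over $\Gamma\times\psi$. It has point constructors, coming from $Q'$. The path constructor, and then the elimination terms, are sections of fibrations given over $\Gamma\times\psi$, so they extend over $\Gamma\times\Delta^1$. Now restrict to the vertex $0$. We obtain a weak pushout, which we again call $Q$. It is unchanged over $\phi$, and the map
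\begin{equation}\label{eq:mono}
(A\sqcup B)\sqcup_{(A\sqcup B)_\phi}Q_\phi\longrightarrow Q
\end{equation}
is a monomorphism.

Work in the generic context of a motive $P$ and methods, with the triple $(e,h,\beta)$. Over $A\sqcup B$, the pairs $(e\circ c,h)$ and $(d,\refl)$ are sections of the contractible type $\sum_y(d=y)$ that agree over $\phi$. By (B) they are joined by a $\Delta^1$-homotopy that is constant over $\phi$. Since $P$ is a fibration, the first component of this homotopy extends along~\eqref{eq:mono} to a homotopy from $e$ to a section $e'$ with $e'\circ c=d$. So $(e,h)$ is homotopic to $(e',\refl)$ relative to $\phi$. Lifting this homotopy, starting from $\beta$ and relative to $\phi$, gives a strict triple $(e',\refl,\beta')$.

\emph{Natural numbers.} Call an object with a section $0$ and an endomorphism $s$ an algebra, and work over $\Delta^1$. Start with the algebra obtained from $\omega\times\Delta^1$ by gluing on $\NN\times\psi$ along $\omega\times\psi$. Apply the small object argument to its map to $\NN\times\Delta^1$, using the cells $\omega\times X\to\omega\times X'$, with $s$ acting on $\omega$. Here $X\subset X'$ runs over generating monomorphisms over $\Delta^1$, enlarged so that they are invertible over $\psi$. The result is a $\kappa_0$-small map of algebras $\tilde\NN\to\NN\times\Delta^1$ that is invertible over $\psi$ and lifts against these monomorphisms, and so is an acyclic fibration.

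As before, use (A), extend the elimination terms, and restrict to the vertex $0$. We obtain a weak natural numbers type $\NN$, unchanged over $\phi$. It is built from $\omega\sqcup_{\omega_\phi}\NN_\phi$ by attaching cells $\omega\times X\to\omega\times X'$ with $X\subset X'$ invertible over $\phi$.

Let $\Theta$ be the generic context of a motive and methods, with weak eliminator $(e,h_0,h_s)$. Put $W(n)=\sum_{p:P(n)}(p=e(n))$. Make $W$ an algebra over $\Theta\times\NN$ with zero $(z,h_0)$ and successor $(p,q)\mapsto(f(n,p),q')$. The path $q'$ is defined by path induction on $q$, with value $h_s(n)$ at reflexivity. Over $\phi$ the paths $h_0$ and $h_s$ are reflexivity, so there $n\mapsto(e(n),\refl)$ is a strict section of algebras. Extend it over $\Theta\times\omega$ by recursion. Extend it over each cell by lifting along $\Theta\times X\to\Theta\times X'$, which is possible by (B), and then applying the successor of $W$. The first component of the resulting section is a strict eliminator.
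\end{proof}

\subsection{Presenting a Topos}\label{sec:present}

\begin{lemma}\label{lem:idem}
A bireflective topos $\cD$ is presented by a simplicial category $\mathbb D$ with a central idempotent, such that $\eta$ on representable presheaves presents the unit of $\natural$.
\end{lemma}
\begin{proof}
Let $\mathcal R$ be the category generated by a retraction. A functor $\mathcal R\to\cD$ amounts to a map $r:A\to B$ with a section~\cite[\S4.4.5]{HTT}. Consider those for which $r$ is a unit. Every unit has a section, since $\Map(B,A)\simeq\Map(B,B)$.

A morphism between two such diagrams consists of a map $A\to A'$, a compatible map $g:B\to B'$, and a path in the space of lifts of $g$ to $A'$. The space of compatible $g$ is contractible because $r$ is a reflection. The space of lifts is contractible because $\Map(B,A')\simeq\Map(B,B')$. So these diagrams form an $\infty$-category equivalent to $\cD$.

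Choose a category of simplicial presheaves presenting the presheaves on $\cD$. By~\cite[Proposition 4.2.4.4]{HTT}, each of our diagrams is presented by a strict, injectively fibrant $\mathcal R$-diagram in it, and their simplicial mapping spaces are the correct ones. Let $\mathbb D$ be the full simplicial category on one such representative for each object of $\cD$. Let $e$ act on $A$ by the idempotent of the retraction, and on $B$ by the identity. It is central, and its image is the constant diagram at $B$, which presents $\natural A$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
Choose a simplicial category $\mathbb D$ presenting $\cD$, using Lemma~\ref{lem:idem} in the bireflective case. Let $\cE$ be its simplicial presheaves, and $y:\cD\to\cE_\infty$ the Yoneda embedding. Choose sufficiently large inaccessibles $\kappa_i$ with $U^{\kappa_i}$ being $\kappa_{i+1}$-small.

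Let $U_i\subset U^{\kappa_i}$ consist, at each object $d$, of the components that classify maps equivalent to $y(b)\to y(d)$ with $b\to d$ an $i$-small map. The inclusion of a union of components is a fibration, so $U_i$ is fibrant and its family $\El_i$ is univalent. By univalence in $\cD$, the map classifying $y(\El_i)$ is an equivalence $y(\U_i)\simeq U_i$.

A $\kappa_i$-small fibration is classified by $U_i$ exactly when all of its pullbacks to representables come from $i$-small maps. The functor $y$ preserves finite limits and dependent products. So the closure properties of $\cD$ let us classify the generic instances of $1$, $\Sigma$, $\Pi$, $\mathsf{Lift}$ and fibrewise path objects, as well as $U_i\to1$. Reflexivity into a path object is an acyclic cofibration, which gives the identity eliminator by lifting. Function extensionality and univalence hold. In the bireflective case, $N\El_i$ is equivalent to $y(\natural\El_i)$, so it too is classified by $U_i$.

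Every telescope is now equivalent to a representable, and its types and terms correspond to small maps and their sections in $\cD$. In particular this holds for the generic context of spans. Classify the pushout, formed in $\cD$, of the generic span. Its cocone can be realised by terms, since all objects are cofibrant and types are fibrations. The type of triples $(e,h,\beta)$ corresponds to an object of $\cD$, which is contractible because pushouts in $\cD$ are stable under pullback. So we have weak pushouts.

The initial object of $\cD$ similarly gives an empty type. The initial algebra gives weak natural numbers: for a motive $P$ over $\Theta\times\NN$, the object $\prod_\Theta P$ is an algebra over $\NN$, and so has an essentially unique section of algebras.

Finally, apply Proposition~\ref{prop:rectify} with $\phi$ empty. Condition (A) is realignment, and (B) holds because contractible types are acyclic fibrations.
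\end{proof}

We write $\mathcal M(\cD)$ for this model. Interpreting the syntax in it gives a logical functor $\HT_\infty\to\cD$. If $\cD$ is spectral, then $\mathcal M(\cD)$ is a model of $\HS$, and we obtain a $\natural$-logical functor $\HS_\infty\to\cD$. Together with Proposition~\ref{prop:spectral}, this gives:

\begin{corollary}
For every topos $\cC$, the theory $\HS$ has a strict model presenting $T\cC$.
\end{corollary}

The intended model is the case where $\cC$ consists of the spaces that are smaller than some member of a countable increasing sequence of inaccessibles.

\section{Rigidity of the Syntax}\label{sec:rigid}

\begin{theorem}\label{thm:rigid}
Any two logical functors from $\HT_\infty$ to a topos are equivalent. Any two $\natural$-logical functors from $\HS_\infty$ to a spectral topos are equivalent.
\end{theorem}

Let $\LL$ be either theory, and let $\Phi:\LL_\infty\to\cD$ be such a functor. Let $\mathcal M=\mathcal M(\cD)$, with $\mathbb D$ and $\cE$ as in Section~\ref{sec:present}. We will show that $\Phi$ is equivalent to the functor induced by the interpretation in $\mathcal M$. To do so, we construct a model lying strictly over both $\LL$ and $\mathcal M$. For $\LL=\HT$, ignore all mention of $N$ and $\sphere$.

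\subsection{The Glued Category}

By~\cite[Proposition 4.2.4.4]{HTT}, the composite $\LL\to\LL_\infty\to\cD\to\cE_\infty$ is presented by a strict functor $Y:\LL\to\cE$.

We can arrange that $Y$ preserves the central idempotents, where that of $\LL$ is $\varepsilon\eta$. Each $Y(\Xi)$ carries two commuting idempotents: $e_1=Y(\varepsilon\eta)$, and the idempotent $e_2$ of $\cE$. Let $Y_1$, $Y_2$ and $Y_{12}=Y_1\cap Y_2$ be the images of $e_1$, $e_2$ and $e_1e_2$. The inclusion $Y_{12}\to Y_1$ is a weak equivalence because $\Phi$ preserves modal objects. The inclusion $Y_{12}\to Y_2$ is one because $\Phi$ preserves units, and hence counits. So the retraction $e_1e_2:Y_1\cup Y_2\to Y_{12}$ is a weak equivalence. Replace $Y(\Xi)$ by its pushout along this retraction. This is natural in $\Xi$, it does not change the homotopy type, and it makes $e_1=e_2$.

Let $K$ be the simplicial category with an object $d$ for each $d\in\mathbb D$, and two objects $\Xi^s$ and $\Xi^g$ for each context $\Xi$ of $\LL$. Its nonempty mapping spaces are among
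\begin{gather*}
K(\Xi^s,\Xi'^s)=K(\Xi^s,\Xi'^g)=K(\Xi^g,\Xi'^g)=\LL(\Xi,\Xi'),\\
K(d,d')=\mathbb D(d,d'),\qquad K(d,\Xi^g)=Y(\Xi)(d).
\end{gather*}
By the previous paragraph, $K$ has a central idempotent. Let $\cG$ be its simplicial presheaves, and let $\phi\subset1$ be supported on the objects $\Xi^s$ and $d$.

An object $X$ of $\cG$ has a \emph{syntactic part} $X_s$, which is a simplicial presheaf on $\LL$, and a \emph{semantic part} $X_{\mathcal M}\in\cE$. Together they make up $X_\phi$. Restriction to these parts preserves fibrations, dependent products and $N$. Over $\phi$ we already have a simplicial model. Its semantic part is $\mathcal M$, and its syntactic part consists of the discrete presheaves of types and terms of $\LL$. (Every map of discrete presheaves is an injective fibration.) Call its universes $U_i^\phi$. Our task is to extend this model to all of $\cG$.

Let $\iota\Xi$ be the presheaf represented by $\Xi^g$. Its syntactic part is represented by $\Xi$, and its semantic part is $Y(\Xi)$. We have
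\begin{equation}\label{eq:discrete}
\Map(\iota\Xi,\iota\Xi')\simeq\LL(\Xi,\Xi'),\qquad N\iota\Xi\cong\iota N\Xi .
\end{equation}
The functor $\iota$ preserves the empty context, pullbacks of display maps, and dependent products, up to weak equivalence. This can be checked at each object of $K$. At $\Xi^s$ and $\Xi^g$ it holds by the rules of $\LL$, and at $d$ it holds because $\Phi$ is logical. For dependent products at $\Xi^g$, one uses the statement about pullbacks and~\eqref{eq:discrete} to identify both sides with the same set of terms.

\subsection{Good Types}

Let $B\to\Gamma$ be a fibration, with a classification of $B_\phi$ by $U_i^\phi$. Every map $\iota\Xi\to\Gamma$ determines a syntactic type $A$ over $\Xi$. Call $B$ \emph{good} if, for each such map, there is a weak equivalence
\[ \iota(\Xi.A)\longrightarrow\iota\Xi\times_\Gamma B \]
over $\iota\Xi$ that is the identity on syntactic parts. Call a fibrant context $\Gamma$ \emph{good} if there is a weak equivalence $\iota\Xi\to\Gamma$ that is invertible on syntactic parts. Good contexts include $1$, and are closed under $N$ and under extension by good fibrations.

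Choose new inaccessibles $\kappa_i$, with $\kappa_0$ larger than $K$ and all the $U_i^\phi$, and with $U^{\kappa_i}$ being $\kappa_{i+1}$-small. Classify the family of $U_i^\phi$ by a map to $U^{\kappa_i}$. Let $U_i'$ be the pullback of the fibration $U^{\kappa_i}\to(U^{\kappa_i})^\phi$ along $\prod_\phi U_i^\phi\to(U^{\kappa_i})^\phi$. It is fibrant, and it restricts to $U_i^\phi$ over $\phi$. Let $U_i\subset U_i'$ be the union of the components that classify good fibrations. By realignment, any classification of a good $\kappa_i$-small fibration over a subobject containing $\Gamma_\phi$ extends to a map $\Gamma\to U_i$. This gives condition (A) of Proposition~\ref{prop:rectify}.

\begin{lemma}
The context $U_i$ is good, with $\iota\,\U_i\simeq U_i$.
\end{lemma}
\begin{proof}
Consider the fibre of $\Map(\iota\Xi,U_i')$ over a syntactic type $A$. Both $U^{\kappa_i}$ and the universe of $\mathcal M$ are univalent. So this fibre is a union of components of the space of objects over $\iota\Xi$ equipped with an identification of their syntactic part with $\Xi.A$.

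It contains $\iota(\Xi.A)$, because $\Phi$ preserves $i$-small maps, and the good objects form the component of this point. By~\eqref{eq:discrete}, the space of automorphisms of $\iota(\Xi.A)$ that fix the syntactic part is contractible. Thus $\Map(\iota\Xi,U_i)$ is equivalent to the set of types of level $i$ over $\Xi$.

The generic type now gives a map $\iota\,\U_i\to U_i$. It is invertible on syntactic parts, and we have just shown that it is a weak equivalence at each $\Xi^g$. On semantic parts it classifies $Y(\El_i)$, so it is a weak equivalence because $\Phi$ preserves $\El_i$.
\end{proof}

It follows that $U_i\to1$ is good, and that $N\El_i$ is good, being equivalent to $\iota$ applied to the display map $N\El_i$ of $\LL$. Since $\iota$ preserves dependent products, good fibrations are closed under $1$, $\Sigma$ and $\Pi$. We can therefore classify all of these generic fibrations, extending their given classifications over $\phi$. We obtain a simplicial model with $1$, $\Sigma$, $\Pi$, $\mathsf{Lift}$, universes and $N$. All of its telescopes are good contexts.

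\begin{lemma}\label{lem:extend}
Let $B\to\Gamma$ be a type of this model.
\begin{enumerate}
\item If $\Gamma$ is good, then restriction is a weak equivalence from $\Sect(\Gamma,B)$ to the set of terms of the syntactic part of $B$.
\item If the semantic part of $B$ is a proposition in $\mathcal M$, then $B\to\Gamma$ is $\phi$-acyclic.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, restrict along $\iota\Xi\simeq\Gamma$ and use goodness and~\eqref{eq:discrete}.

For the second, it suffices to show that the fibration $B\to\Gamma\times_{\Gamma^\phi}B^\phi$ is a weak equivalence. It is invertible at the objects $\Xi^s$ and $d$. At $\Xi^g$, over a point $\iota\Xi\to\Gamma$ with syntactic type $A$, it is the map
\[ \Sect(\iota\Xi,B)\longrightarrow\mathrm{Tm}(\Xi,A)\times\Sect(Y\Xi,B_{\mathcal M}). \]
Its first component is a weak equivalence by goodness. The second factor is empty or contractible, and it is nonempty if the source is. So the map is a weak equivalence.
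\end{proof}

\subsection{The Remaining Type Formers}

\emph{Identity types.} In the generic context $A:U_i$, consider the type
\[ D:\equiv\textstyle\sum_{I:A\to A\to U_i}\prod_{a:A}I(a,a). \]
By Lemma~\ref{lem:extend}(1), the syntactic pair $(\mathsf{Id},\refl)$ extends to a section $(I,r)$ of $D$. The source and target of $r$ are good contexts, so by~\eqref{eq:discrete} it is equivalent to $\iota(\refl)$. Its semantic part is therefore a weak equivalence. By univalence of $\mathcal M$, the semantic part of $(I,r)$ is then homotopic to the pair $(\mathsf{Id},\refl)$ of $\mathcal M$. Lift this homotopy to $D$, keeping the syntactic part constant. We may thus assume that $(I,r)$ extends the given pair over all of $\phi$.

For the eliminator, let $r:B\to I$ now denote reflexivity on total objects over the generic context of a motive $P$ and a method. Both $B$ and $I$ are good contexts, and $r$ is a monomorphism. We need the Kan fibration
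\[
\Sect(I,P)\longrightarrow\Sect(B,P)\times_{\Sect(B_\phi,P)}\Sect(I_\phi,P)
\]
to be surjective. As $r_{\mathcal M}$ is a weak equivalence, the semantic factors cancel, and the target is equivalent to $\Sect(B,P)\times_{\Sect(B_s,P)}\Sect(I_s,P)$. By Lemma~\ref{lem:extend}(1), both this and the source are equivalent to $\Sect(I_s,P)$. So the fibration is acyclic. Lifting the method together with the two given eliminators yields an eliminator with a strict computation rule.

\emph{Inductive types.} Lemma~\ref{lem:extend}(2) gives condition (B) of Proposition~\ref{prop:rectify}. It also shows that a term given over $\phi$ extends whenever its type is a proposition in $\mathcal M$.

Over the generic span of level $i$, consider the type of tuples consisting of $Q:U_i$, its constructors, and a weak elimination term for motives of level $i$. In HoTT this is a proposition. Indeed, the induction principle makes $Q$ a homotopy-initial cocone and makes the type of triples $(e,h,\beta)$ contractible~\cite{Soj}, and initial cocones are unique by univalence. So the tuple given over $\phi$ extends. The types of the elimination terms for the other levels are propositions too, and those terms also extend.

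The same argument gives weak natural numbers~\cite{AGS} and an empty type. All of them are strict over $\phi$, so Proposition~\ref{prop:rectify} makes them strict.

\emph{The sphere and the axioms.} The syntactic term $\sphere:\U_0$ extends by Lemma~\ref{lem:extend}(1). The semantic part of the extension is equivalent to $\Phi(\sphere)$, and so is homotopic to the sphere of $\mathcal M$ by univalence. Lifting the homotopy gives an extension of both spheres. Function extensionality, univalence, the statement that $\sphere$ is reduced, and Axioms S and N are all propositions. Their proofs extend by Lemma~\ref{lem:extend}(2).

\begin{proof}[Proof of Theorem~\ref{thm:rigid}]
Take as contexts the objects of $\cG$ whose syntactic part is identified with the presheaf represented by a context of $\LL$. Choose context extensions that restrict to those of $\mathcal M$. We have constructed a model of $\LL$ on these contexts, with strict morphisms to $\LL$ and to $\mathcal M$.

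Let $G$ be the interpretation of $\LL$ in this model. By initiality, the syntactic part of $G$ is the identity, and its semantic part is the interpretation in $\mathcal M$. Contexts are generated from $1$ by extension and $N$, so every $G(\Xi)$ is good. By~\eqref{eq:discrete}, taking syntactic parts is fully faithful on the good contexts in $\cG_\infty$. Hence $G\simeq\iota$ as functors $\LL\to\cG_\infty$.

Taking semantic parts shows that the interpretation in $\mathcal M$ is equivalent to $Y$. The Yoneda embedding is fully faithful, and so is precomposition with $\LL\to\LL_\infty$. So $\Phi$ is equivalent to the functor induced by the interpretation, which does not depend on $\Phi$.
\end{proof}

\section{Conservativity and Completeness}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\cC=\HT_\infty$ and $\cD=\HS_\infty$, and let $\cC'$ be the topos of modal objects of $\cD$. The modal translation induces a logical functor $m:\cC\to\cC'$. By Proposition~\ref{prop:spectral}, we can interpret $\HS$ in $\mathcal M(T\cC)$. This gives a $\natural$-logical functor $b:\cD\to T\cC$, which restricts to a logical functor $b_0:\cC'\to\cC$.

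The composite $b_0m$ is a logical endofunctor of $\HT_\infty$, so it is equivalent to the identity by Theorem~\ref{thm:rigid}. In the other direction, Theorem~\ref{thm:tangent} and Proposition~\ref{prop:categoricity} give a $\natural$-logical endofunctor
\[ \cD\xrightarrow{\ b\ }T\cC\xrightarrow{\ Tm\ }T\cC'\simeq\cD . \]
This is also equivalent to the identity by Theorem~\ref{thm:rigid}, and its restriction to $\cC'$ is $mb_0$. So $m$ is an equivalence, and $T\cC\simeq T\cC'\simeq\cD$.

\emph{Conservativity.} Terms up to identity are sections up to homotopy (Proposition~\ref{prop:syntax}). Since $m$ is fully faithful, it induces a bijection between the homotopy classes of sections of $\Gamma.A\to\Gamma$ and those of $\Gamma^m.A^m\to\Gamma^m$.

\emph{Completeness.} By~\cite[\S3]{RFL}, a closed type $B$ is equivalent to $\sum_{x:\natural B}B_{\underline x}$, where the fibres $B_{\underline x}$ of the unit are dull reduced types. The pair $(\natural B,\,\lambda x.RB_{\underline x})$ is a closed term of the translation of $\sum_{X:\U_i}(X\to\Spec_i)$. By conservativity it equals the translation of a closed term $(X,E)$, which gives the stated equivalence. The unit and counit show that $B$ is inhabited if and only if $\natural B\simeq X^m$ is. By conservativity again, this holds if and only if $X$ is inhabited.

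\emph{Homotopy canonicity.} By conservativity it suffices to treat a closed term $t:\NN$ of $\HT$. For completeness we derive this case from Theorem~\ref{thm:rigid}, using the Freyd cover as in~\cite{ShulmanInv}.

Write $|X|=\Map_\cC(1,X)$, and fix inaccessibles $\kappa_0<\kappa_1<\cdots$. Let $\hat\cC$ consist of objects $X\in\cC$ with a family $S$ of spaces over $|X|$ that is $\kappa_i$-small for some $i$. Finite limits and colimits are computed in $\cC$ and on total spaces. Suppose $(Z,S'')$ lies over $(Y,S')$, which lies over $(X,S)$. The dependent product is $\prod_YZ$, with the family whose value at $(x,\sigma,g)$ is the space of sections of $S''(x,\sigma,y,\sigma',gy)$ over the pairs $(y,\sigma')$ lying above $(x,\sigma)$. Call a map $i$-small if it is so in $\cC$ and its relative family is $\kappa_i$-small. These maps are classified by $\U_i$, with the family sending $A$ to the space of $\kappa_i$-small families over $|A|$. The initial algebra is $\NN$, with total space $\omega\to|\NN|$. So $\hat\cC$ is a topos, and the projection $p:\hat\cC\to\cC$ is logical.

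Interpretation gives a logical functor $j:\cC\to\hat\cC$, and $pj\simeq\id$ by Theorem~\ref{thm:rigid}. Every global point of the initial algebra of $\hat\cC$ is a numeral, so $j(t)\simeq j(k)$ for some numeral $k$. Applying $p$ gives $t=k$.
\end{proof}

\section{Future Work}

Our theorem covers natural numbers and pushouts, with explicit lifts between universes. Strictly cumulative universes would require the choices in Part II to be aligned across levels. General inductive types would require a construction of W-types in $T\cC$, where the arities can themselves contain spectra.

The proof also gives no practical procedure for turning a synthetic proof into an analytic one. One can search for the term promised by Theorem~\ref{thm:main}, but a proof assistant would need a direct translation. The formulas of Section~\ref{sec:tangent} say what it should produce up to equivalence.

Finally, one can ask whether conservativity extends to the linear type formers of~\cite{Riley}. The construction of $T\cC$ and the categoricity argument would be unchanged, while the strict models would need to accommodate bunched contexts.

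\end{document}
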